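\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Boundary two-curve Green's function for $2$-SLE\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
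\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem on the existence and the exact form of the two-curve Green's function of a $2$-SLE$_\kappa$ at an analytic boundary point, for all $\kappa\in(0,8)$ and all positions of the point. The proof never grows two curves at once. We bound the hitting probability by two functions that are respectively a subsolution and a supersolution for every one-curve generator, add up the generators, and apply a maximum principle. The relative error at distance $r$ is shown to be $O(r)$, which improves the earlier rates $O(r^{5/6})$ and $O(r^{4/5})$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
A $2$-SLE$_\kappa$ in a simply connected domain $D$ is a random pair of non-crossing curves $(\eta_1,\eta_2)$ with four prescribed endpoints on the boundary, such that each curve, given the other, is a chordal SLE$_\kappa$ in the part of $D$ left to it. Zhan determined the asymptotic probability that both curves pass near a given point, first for an interior point \cite{Z-int} and then for a boundary point \cite{Z}. We reprove the boundary result, \cite[Theorem 1.1]{Z}, and add a sharper error term.

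Let $\HH$ be the upper half-plane, $J(z)=-1/z$, and $F={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$. Put $\alpha_1=\alpha_2=2(\frac{12}\kappa-1)$ and $\alpha_3=\frac{12}\kappa-1$, and define
\begin{align*}
G_1&=\prod_{\sigma=\pm}|w_\sigma-v_\sigma|^{\frac8\kappa-1}|w_\sigma-v_{-\sigma}|^{\frac4\kappa}\cdot F\Big(\frac{(w_+-w_-)(v_+-v_-)}{(w_+-v_-)(v_+-w_-)}\Big)^{-1},\\
G_2&=|w_+-w_-|^{\frac8\kappa-1}|v_+-v_-|^{\frac8\kappa-1}\prod_{\sigma=\pm}|w_\sigma-v_{-\sigma}|^{\frac4\kappa}\cdot F\Big(\frac{(v_+-w_+)(w_--v_-)}{(w_+-v_-)(v_+-w_-)}\Big)^{-1},\\
G_3&=|w_+-w_-|^{\frac8\kappa-1}|v_+-w_-|^{\frac4\kappa}\cdot F\Big(\frac{v_+-w_+}{v_+-w_-}\Big)^{-1}.
\end{align*}

\begin{Theorem}\label{main}
Let $\kappa\in(0,8)$, let $(\eta_1,\eta_2)$ be a $2$-SLE$_\kappa$ in $D$, and let $\pa D$ be analytic near $z_0\in\pa D$. Take a conformal map $f$ from $D$ onto $\HH$ with $f(z_0)=\infty$. The images of the endpoints can be labeled so that one of the following holds, where $\lr$ joins the two ends of a curve.
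\begin{enumerate}
\item[(A1)] $v_-<w_-<w_+<v_+$, with $w_+\lr v_+$ and $w_-\lr v_-$. Here set $j=1$.
\item[(A2)] $v_-<w_-<w_+<v_+$, with $w_+\lr w_-$ and $v_+\lr v_-$. Here set $j=2$.
\item[(B)] $w_+$ lies between $w_-$ and $v_+$, with $w_+\lr w_-$ and $v_+\lr\infty$. Here set $j=3$.
\end{enumerate}
There are constants $C_1,C_2,C_3\in(0,\infty)$, depending only on $\kappa$, such that as $r\downarrow0$,
\[
r^{-\alpha_j}\,\PP[\dist(z_0,\eta_1)<r,\ \dist(z_0,\eta_2)<r]=C_j\,|(J\circ f)'(z_0)|^{\alpha_j}\,G_j\cdot(1+O(r)).
\]
\end{Theorem}

Case (B) is the case in which $z_0$ is an endpoint. In Case (A2) one curve separates $z_0$ from the other, and in Case (A1) neither does. The theorem follows from Theorem \ref{thm-H} below, a half-plane estimate that is uniform in the positions of the endpoints. The corresponding estimates in \cite{Z} have error exponent $\frac56$ in Cases (A1) and (A2) and $\frac45$ in Case (B), in place of our exponent $1$.

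For a single curve, boundary Green's functions were obtained by Lawler \cite{Law15} for SLE$_\kappa$ and by Zhan \cite{Z-rho} for SLE$_\kappa(\underline\rho)$. For $N$ curves and $\kappa\le4$, Huang, Wu and Yang \cite{HWY} grow all curves simultaneously and relate them to Dyson Brownian motion. They obtain sharp asymptotics for the lifetime of this evolution, and estimates up to constants for the probability that all curves have large size in an area sense. We know of no proof of the limit in Theorem \ref{main} other than that of \cite{Z}.

\subsection{Strategy}
The proof in \cite{Z} grows two curves at the same time. Most of its length goes into making sense of this when the curves touch. It needs a theory of intersecting pairs of Loewner curves, two-parameter martingales, commuting SLE$_\kappa(\underline\rho)$ curves, and the continuation of a two-dimensional diffusion past the intersection times. We use none of these.

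Send $z_0$ to $\infty$, and let $x$ be the vector of finite endpoints. Growing one curve from $x_i$ moves $x$ by a diffusion with generator $\cA_i$. The probability that both curves leave a large disc would be annihilated by every $\cA_i$, were it not that the Loewner map distorts the disc. We therefore take the supremum $u^+(x)$ and the infimum $u^-(x)$ of this probability over all distortions that could occur. Then $\cA_iu^+\ge0\ge\cA_iu^-$ in the viscosity sense, and by Koebe's theorem $u^+$ and $u^-$ differ by no more than a small dilation of $x$.

Such inequalities can be added over $i$, and this takes the place of simultaneous growth. After division by $G_j$, a suitable weighted sum of the $\cA_i$ becomes $\pa_s+\cL$, where $e^s$ is the diameter of $x$ and $\cL$ is a Jacobi operator. Since $\cL$ preserves symmetric polynomials, we can compare $u^\pm/G_j$ with polynomial solutions. The averages of $u^\pm/G_j$ then converge to a common limit by monotonicity, and the spectral gap of $\cL$ makes the convergence uniform.

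Several ingredients are borrowed. From \cite{Z} we take the functions $G_j$, the use of only the inner endpoints with the logarithmic diameter as a clock, the use of Koebe's theorem and of orthogonal polynomials, and the plan of treating an averaged probability first, which goes back to \cite{LR}. Adding the one-curve operators is an idea of Cardy \cite{Car}. The expression of $G_j$ as a ratio of partition functions appears in \cite{HWY}. The operator $\cL$ generates a $\beta$-Jacobi process \cite{Dem} with $\beta=8/\kappa$, and its action on polynomials is classical \cite{BF}. Semicontinuous envelopes and touching arguments are standard tools for viscosity solutions \cite{CIL}; we quote no theorem from that theory.

\subsection{Outline}
Section \ref{sec-prel} lists the standard facts that we quote and proves a bound for the Jacobi semigroup. Section \ref{sec-one} contains what we need about the growth of one curve. The functions $u^\pm$ and the maximum principle are the subject of Section \ref{sec-env}, and Theorem \ref{main} is proved in Section \ref{sec-green}.

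\section{Preliminary}\label{sec-prel}
We fix $\kappa\in(0,8)$ and one of the three cases, and drop the subscript from $G_j$ and $\alpha_j$. The letters $c,C$ stand for positive constants that may change from line to line. Unless we say otherwise they depend only on $\kappa$.

\subsection{Chordal Loewner equation}
Let $g_t$ and $K_t$ be the maps and hulls given by $\pa_tg_t(z)=2/(g_t(z)-W(t))$, $g_0(z)=z$. We extend $g_t$ by Schwarz reflection. We use two elementary bounds \cite[Section 3.4 and Lemma 4.13]{Law}:
\begin{gather}
K_t\subset\Big\{|z-W(0)|\le4\max\big\{\sqrt t,\ \sup_{t'\le t}|W(t')-W(0)|\big\}\Big\};\label{rad}\\
\text{if } K_t\subset\{|z-a|\le r\},\ a\in\R,\ \text{ then }\ 2t\le r^2\ \text{ and }\ |g_t(z)-z|\le3r.\label{cap}
\end{gather}

\subsection{$2$-SLE$_\kappa$ and its partition function}
List the finite endpoints as $x_0<x_1<\dots<x_{m+1}$, and let $\cX$ be the set of all such vectors $x$. Thus $m=2$ in Cases (A1) and (A2), and $m=1$ in Case (B), where by reflection we assume $w_-<w_+<v_+$. We call $x_1,\dots,x_m$ the \emph{inner} points. With $x_{ij}=x_i-x_j$, the links and the cross-ratio $R=R(x)\in(0,1)$ are as follows.
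\[
\begin{array}{c|c|c|c}
&\text{(A1)}&\text{(A2)}&\text{(B)}\\ \hline
\text{links}&x_0\lr x_1,\ x_2\lr x_3&x_1\lr x_2,\ x_0\lr x_3&x_0\lr x_1,\ x_2\lr\infty\\
R&x_{21}x_{30}/(x_{20}x_{31})&x_{10}x_{32}/(x_{20}x_{31})&x_{21}/x_{20}
\end{array}
\]
Let $\ell=\ell(x)=x_{m+1}-x_0$, and let $d=d(x)$ be the least distance between two linked points. Define
\[
\Phi(R)=R^{\frac2\kappa}F(R),\qquad Z(x)=\Phi(R)\prod_{\text{finite links }x_i\lr x_k}|x_{ik}|^{1-\frac6\kappa},\qquad\Delta(x)=\prod_{i<j}x_{ji}.
\]
In all three cases $G=\Delta^{2/\kappa}/Z$, and $G$ is translation invariant and homogeneous of degree $\alpha$.

By Euler's formula, $F(R)=c\int_0^1[t(1-t)(1-Rt)]^{\frac4\kappa-1}dt$. So $F$ is continuous and positive on $[0,1]$. Every difference in the product defining $G$ lies in $[d,\ell]$ and has a positive exponent, so
\begin{equation}\label{Gbound}
c\,d^\alpha\le G\le C\ell^\alpha.
\end{equation}
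The hypergeometric equation for $F$ is equivalent to
\begin{equation}\label{ODE}
\frac\kappa2\Phi''+\frac{2+(2-\kappa)R}{R(1-R)}\Phi'=\frac{6-\kappa}{\kappa R^2}\Phi.
\end{equation}
The function $\Phi$ is increasing. For $\kappa\ge4$ this is clear from Euler's formula. For $\kappa<4$, we have $\Phi'>0$ near $0$, and at a first zero of $\Phi'$ equation \eqref{ODE} would give $\Phi''>0$, which is impossible.

Equation \eqref{ODE} is the reduced form of the well-known null-vector equations \cite{BBK,Dub}
\begin{equation}\label{BPZ}
\cB_iZ=0,\qquad\cB_i:=\frac\kappa2\pa_{x_i}^2+\sum_{j\ne i}\Big(\frac2{x_{ji}}\pa_{x_j}-\frac{6-\kappa}{\kappa\,x_{ji}^2}\Big).
\end{equation}

The $2$-SLE$_\kappa$ with given endpoints and links exists and is unique \cite{KL,MS2,MS3,MSW}. Hence it is invariant under conformal maps and reflections. We write $\PP_x$ for its law in $\HH$. To \emph{grow from $x_i$} means the following. Orient the curve $\eta$ with endpoint $x_i$ away from $x_i$, and parametrize it by capacity up to the first time $T$ at which $\overline{K_t}$ contains another endpoint. For $t<T$, let $X_i(t)=W(t)$ be its driving function, and let $X_j(t)=g_t(x_j)$ for $j\ne i$.

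\begin{Proposition}\label{prop-SLE}
Grow from $x_i$ under $\PP_x$.
\begin{enumerate}
\item[(i)] The process $X$ is the diffusion in $\cX$, run until its exit time $T$, with generator
\[
\cA_i=\frac\kappa2\pa_{x_i}^2+\kappa(\pa_{x_i}\log Z)\,\pa_{x_i}+\sum_{j\ne i}\frac2{x_{ji}}\pa_{x_j}.
\]
\item[(ii)] Let $\tau$ be a stopping time. Given $\eta|_{[0,\tau]}$, on the event $\{\tau<T\}$, the images under $g_\tau$ of the rest of $\eta$ and of the other curve have joint law $\PP_{X(\tau)}$.
\end{enumerate}
\end{Proposition}

Part (i) says that each curve is a hypergeometric SLE$_\kappa$ (\cite[Section 6.2]{Wu}; see also \cite[Section 4]{MW}), written in the coordinates of \cite{SW}. Part (ii) is the domain Markov property. It follows from uniqueness, because the remaining pair again has the defining property of a $2$-SLE$_\kappa$. These are the only results about SLE that we use.

\subsection{Symmetric Jacobi polynomials}
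Let $S=\{y\in\R^m:0<y_1<\dots<y_m<1\}$ and $a_i=y_i(1-y_i)$. With $\pa_i=\pa_{y_i}$ and all indices in $\{1,\dots,m\}$, define
\begin{equation}\label{L}
\cL=\frac1m\sum_i\Big[\frac\kappa4a_i\pa_i^2+2(1-2y_i)\pa_i+\sum_{j\ne i}\frac{a_i\pa_i-a_j\pa_j}{y_i-y_j}\Big]
=\frac\kappa{4m\Psi}\sum_i\pa_i(\Psi a_i\pa_i),
\end{equation}
where $\Psi=\prod_ia_i^{8/\kappa-1}\prod_{i<j}(y_j-y_i)^{8/\kappa}$. Let $\mu$ be the probability measure on $S$ with density proportional to $\Psi$. We write $\mu(q)=\int q\,d\mu$, and $\|\cdot\|_p$ for the norm of $L^p(\mu)$.

Let $\cP_k$ be the space of symmetric polynomials in $y$ of degree at most $k$. By the first expression in \eqref{L}, $\cL\cP_k\subset\cP_k$. So $Q_t=e^{t\cL}$ is defined on symmetric polynomials. By the Stone--Weierstrass theorem these are dense in $C(\overline S)$, and hence in $L^1(\mu)$.

\begin{Proposition}\label{prop-Q}
For each symmetric polynomial $q$, $Q_tq$ is bounded on $S$ uniformly in $t\ge0$. There is a constant $t_0$ such that for $t\ge t_0$, $Q_t$ extends to a bounded operator from $L^1(\mu)$ to $C(\overline S)$, with $Q_t1=1$, $\mu(Q_tq)=\mu(q)$, and
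\begin{equation}\label{gap}
\|Q_tq-\mu(q)\|_\infty\le Ce^{-2t}\|q\|_1.
\end{equation}
\end{Proposition}
\begin{proof}
Since $\Psi=0$ on $\pa S$, the second expression in \eqref{L} shows that $\cL$ is symmetric on $\cP_k$ in $L^2(\mu)$. So $\cL$ preserves the orthogonal complement $\mathcal H_k$ of $\cP_{k-1}$ in $\cP_k$. We claim that its eigenvalues on $\mathcal H_k$ are at most $-2k$. For $m=1$ the eigenvalue is $-\frac\kappa4k(k-1)-4k$. For $m=2$, let $e_n=y_1^ny_2^{n'}+y_1^{n'}y_2^n$, where $n+n'=k$ and $n\ge n'$. Modulo $\cP_{k-1}$ and the $e_{\tilde n}$ with $\tilde n<n$,
\[
\cL e_n\equiv-\Big[\frac\kappa8\big(n(n-1)+n'(n'-1)\big)+2k+n\Big]e_n.
\]
This triangular form proves the claim, and with it the first assertion.

Next, there is a constant $A$ with $\|q\|_\infty\le A^k\|q\|_2$ for all $q\in\cP_k$, $k\ge1$. To see this, fix a closed cube in $S$, and expand $q$ in products of the orthonormal Legendre polynomials of that cube. There are at most $(k+1)^m$ terms, each basis element is bounded by $C^k$ on $[0,1]^m$, and $\Psi$ is bounded below on the cube.

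Now write $q=\mu(q)+\sum_{k\ge1}q_k$ with $q_k\in\mathcal H_k$. From $\|q_k\|_2^2=\mu(qq_k)\le\|q\|_1A^k\|q_k\|_2$ we get
\[
\|Q_tq_k\|_\infty\le A^ke^{-2kt}\|q_k\|_2\le(A^2e^{-2t})^k\|q\|_1.
\]
If $A^2e^{-2t}\le\frac12$, summing over $k$ gives \eqref{gap} for polynomials. The rest follows by density.
\end{proof}

\section{Growth of One Curve}\label{sec-one}
\subsection{The sum of the generators}
We regard translation invariant functions on $\cX$ as functions of $(y,s)\in S\times\R$, where
\[
y_i=(x_i-x_0)/\ell,\quad1\le i\le m,\qquad s=\log\ell.
\]

\begin{Lemma}\label{lem-sum}
For every smooth function $\psi(y,s)$,
\[
\frac1{2m}\sum_{i=1}^m(x_i-x_0)(x_{m+1}-x_i)\,\cA_i(G\psi)=G\,(\pa_s+\cL)\psi.
\]
\end{Lemma}
\begin{proof}
Put $\Sigma_n=\sum_{j\ne i}x_{ij}^{-n}$. The terms of order two, one and zero in $\cB_i$ multiply $\Delta^{2/\kappa}$ by $\frac2\kappa\Sigma_1^2-\Sigma_2$, by $\frac2\kappa(3\Sigma_2-\Sigma_1^2)$, and by $(1-\frac6\kappa)\Sigma_2$. So $\cB_i\Delta^{2/\kappa}=0$. By \eqref{BPZ} we have $\cA_i\phi=Z^{-1}\cB_i(Z\phi)$. Since $ZG=\Delta^{2/\kappa}$, it follows that
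\[
G^{-1}\cA_i(G\psi)=\Delta^{-2/\kappa}\cB_i(\Delta^{2/\kappa}\psi)=\Big[\frac\kappa2\pa_{x_i}^2+\sum_{j\ne i}\frac2{x_{ij}}(\pa_{x_i}-\pa_{x_j})\Big]\psi.
\]
Multiply the operator on the right by $\frac12(x_i-x_0)(x_{m+1}-x_i)=\frac12\ell^2a_i$. Its second order part becomes $\frac\kappa4a_i\pa_i^2$. Its first order part sends $s$ to $1$. With $j\ne i$ ranging over the inner indices, it sends
\[
y_j\ \text{ to }\ \frac{a_i}{y_j-y_i}+1-y_i-y_j=\frac{a_j}{y_j-y_i},\qquad
y_i\ \text{ to }\ 2(1-2y_i)+\sum_{j\ne i}\frac{a_i}{y_i-y_j}.
\]
So we obtain $\pa_s$ plus the $i$-th bracket in \eqref{L}. Now average over $i$.
\end{proof}

\begin{Lemma}\label{lem-barrier}
(i) For each $s$, the function $1/G(\cdot,s)$ belongs to $L^1(\mu)$.

(ii) The function $\Lambda=-\sum_i\log a_i-\sum_{i<j}\log(y_j-y_i)-13s$ satisfies $(\pa_s+\cL)\Lambda\le-1$.
\end{Lemma}
\begin{proof}
(i) In $G$, each $y_i$ and $1-y_i$ has exponent $0$, $\frac4\kappa$ or $\frac8\kappa-1$, and $y_2-y_1$ has exponent $0$ or $\frac8\kappa-1$. So $\Psi/G(\cdot,0)\le C\prod_ia_i^{-1/2}$, which is integrable.

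(ii) We compute
\[
\cL\sum_i\log a_i=\frac1m\sum_i\Big[\frac{8-\kappa}{4a_i}+\frac\kappa2-8\Big]-2(m-1)\ge-10,
\]
and, when $m=2$,
\[
\cL\log(y_2-y_1)=\frac{8-\kappa}8\cdot\frac{a_1+a_2}{(y_2-y_1)^2}-2\ge-2.\qedhere
\]
\end{proof}

\subsection{Three rough estimates}
For an open set $U\subset\C$, let $p(x;U)$ be the $\PP_x$-probability that both curves meet $U$. We abbreviate
\[
p(x,L)=p(x;\{|z-x_0|>L\}).
\]
This is decreasing in $L$ and translation invariant in $x$, and $p(\lambda x,\lambda L)=p(x,L)$ for $\lambda>0$.

\begin{Lemma}\label{lem-pos}
We have $p(x,L)>0$ for all $x\in\cX$ and $L>0$.
\end{Lemma}
\begin{proof}
Grow from any finite endpoint, and fix $t>0$. If the driving function stays close to its initial value on $[0,t]$, then $X$ stays in a compact subset of $\cX$, where the drift is bounded. So $\PP_x[T>t]>0$ by Girsanov's theorem. By \eqref{cap}, the curve therefore leaves any given disc before $T$ with positive probability. After it has left $\{|z-x_0|\le L\}$, use Proposition \ref{prop-SLE}(ii) and argue in the same way for the other curve. This suffices because $g_t(z)-z$ is bounded.
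\end{proof}

\begin{Lemma}\label{lem-small}
Let $\theta=\frac12\min\{1,\frac8\kappa-1\}$. If $\ell\le\frac14$, then $p(x,\frac34)\le Cd^\theta$.
\end{Lemma}
\begin{proof}
The distance $d$ is attained by a link between an inner point $x_i$ and a neighbor $x_k$. Grow from $x_i$, and let $\xi=|X_i-X_k|$. As a function of $x_i$, the cross-ratio $R$ increases from $0$ to $1$ as $x_i$ moves from its other neighbor to $x_k$. Since $\Phi$ is increasing, the drift $\kappa\,\pa_{x_i}\log\Phi(R)$ points towards $X_k$. Hence $\xi$ has diffusion coefficient $\sqrt\kappa$ and drift at most $(\kappa-6)/\xi+2/\xi$. By It\^o's formula, with $c_0=\frac{\kappa\theta}2(\frac8\kappa-1-\theta)>0$,
\[
N(t)=\xi(t)^\theta+c_0\int_0^t\xi(t')^{\theta-2}\,dt',\qquad t<T,
\]
is a positive local supermartingale. Let $\lambda\in(0,1)$. Outside an event of probability at most $d^\theta/\lambda$, we have $N\le\lambda$ on $[0,T)$.

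In that case $\xi\le\lambda$, so $\xi^{\theta-2}\ge\xi^{-1}\ge1$. This gives $T\le\lambda/c_0$ and $|X_k(t)-x_k|=\int_0^t2/\xi\le2\lambda/c_0$. Hence $|W(t)-x_i|\le2\lambda+2\lambda/c_0$ for $t<T$. If $\lambda$ is a small enough constant, \eqref{rad} yields $\overline{K_T}\subset\{|z-x_i|\le\frac12\}\subset\{|z-x_0|\le\frac34\}$.

At time $T$ the curve has reached, or cut off from $\infty$, an endpoint $x_j\ne x_i$. The curves cross neither themselves nor each other. So the whole curve ending at $x_j$ lies in $\overline{K_T}$, and does not meet $\{|z-x_0|>\frac34\}$.
\end{proof}

\begin{Lemma}\label{lem-cont}
If $L>\ell(x)$ and $\eps\in(0,L)$, then
\[
\limsup_{x'\to x}p(x',L+\eps)\le p(x,L)\le\liminf_{x'\to x}p(x',L-\eps).
\]
\end{Lemma}
\begin{proof}
Grow from $x_1$ under $\PP_x$. Since $\pa_{x_1}R\ne0$, the It\^o process $R(X(t))$ has a nonzero diffusion coefficient. So it takes values on both sides of $R(x)$ at arbitrarily small times. The first time $\tau$ at which $R(X(\tau))=R(x')$ therefore tends to $0$ a.s.\ as $x'\to x$.

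On $\{\tau<T\}$ the cross-ratios agree, so a M\"obius automorphism $\Theta$ of $\HH$ takes the four endpoints belonging to $X(\tau)$ to those belonging to $x'$. As $x'\to x$, a.s.\ $\Theta$ tends to the identity and $K_\tau$ shrinks to $x_1$. By \eqref{cap}, the following event thus has probability tending to $1$: we have $\tau<T$, the hull $\overline{K_\tau}$ lies in $\{|z-x_0|<L\}$, and on the Riemann sphere
\[
\{|z-x_0'|>L+\eps\}\subset\Theta\circ g_\tau(\{|z-x_0|>L\})\subset\{|z-x_0'|>L-\eps\}.
\]
On this event, by Proposition \ref{prop-SLE}(ii) and conformal invariance, the conditional probability that both curves meet $\{|z-x_0|>L\}$ lies between $p(x',L+\eps)$ and $p(x',L-\eps)$.
\end{proof}

\section{Upper and Lower Envelopes}\label{sec-env}
\subsection{Definition and basic properties}
For $x\in\cX$, let $\Sigma(x)$ be the set of univalent functions $f:\C\setminus[x_0,x_{m+1}]\to\C\setminus\{0\}$ with $f(z)/z\to1$ as $z\to\infty$. For $f\in\Sigma(x)$, let $U_f=\{z:|f(z)|>1\}$.

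\begin{Lemma}\label{lem-Koebe}
If $f\in\Sigma(x)$, then the range of $f$ contains $\{|w|>\ell\}$, and $\big||f(z)|-|z-x_0|\big|\le\ell$.
\end{Lemma}
\begin{proof}
Put $z(\zeta)=\frac12(x_0+x_{m+1})+\frac\ell4(\zeta+\zeta^{-1})$. Then $\ell/(4f(z(\zeta)))$ is a univalent function on the unit disc with value $0$ and derivative $1$ at $0$. Koebe's $1/4$ theorem gives the first assertion. By Koebe's growth theorem, $|f(z(\zeta))|$ is within $\ell/2$ of $\frac\ell4(|\zeta|+|\zeta|^{-1})$. The same is true for the function $z-x_0\in\Sigma(x)$, which gives the second assertion.
\end{proof}

On $\cX_0=\{x\in\cX:\ell<\frac14\}$ we define
\[
u^+(x)=\limsup_{x'\to x}\ \sup_{f\in\Sigma(x')}p(x';U_f),\qquad
u^-(x)=\liminf_{x'\to x}\ \inf_{f\in\Sigma(x')}p(x';U_f),
\]
where $x'=x$ is allowed in the limits. Both functions are translation invariant, and $\sigma u^\sigma$ is upper semicontinuous for $\sigma\in\{+,-\}$.

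By Lemma \ref{lem-Koebe}, $p(x,1+\ell)\le p(x;U_f)\le p(x,1-\ell)$. With Lemmas \ref{lem-pos} and \ref{lem-cont} this gives
\begin{equation}\label{sandwich}
0<p(x,1+2\ell)\le u^-(x)\le u^+(x)\le p(x,1-2\ell).
\end{equation}
With Lemma \ref{lem-small} and \eqref{Gbound} it gives
\begin{equation}\label{vanish}
u^+\le Cd^\theta\le CG^{\theta/\alpha}.
\end{equation}

\begin{Lemma}\label{lem-touch}
Let $\sigma\in\{+,-\}$ and let $\phi$ be smooth. If $\sigma u^\sigma-\phi$ has a local maximum at $x^*\in\cX_0$, then $\cA_i\phi(x^*)\ge0$ for $1\le i\le m$.
\end{Lemma}
\begin{proof}
Suppose that $\cA_i\phi(x^*)<0$. Adding a constant to $\phi$, we may assume that the maximum value is $0$. Choose $\eps>0$ and a closed ball $B\subset\cX_0$ centered at $x^*$ on which $\sigma u^\sigma\le\phi$ and $\cA_i\phi\le-\eps$. Let $x\in B$ and $f\in\Sigma(x)$. Grow from $x_i$ until the time $\tau$, the smaller of $1$ and the exit time of $X$ from $B$.

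Because $x_i$ is an inner point, $g_\tau^{-1}$ maps $\C\setminus[X_0(\tau),X_{m+1}(\tau)]$ conformally into $\C\setminus[x_0,x_{m+1}]$. Hence $\tilde f:=f\circ g_\tau^{-1}\in\Sigma(X(\tau))$. By Lemma \ref{lem-Koebe} the range of $\tilde f$ contains $\{|w|>1\}$. As $f$ is injective, it follows that $U_f=g_\tau^{-1}(U_{\tilde f})$, and in particular that $U_f$ is disjoint from $\overline{K_\tau}$. By Proposition \ref{prop-SLE} and It\^o's formula,
\[
\sigma p(x;U_f)=\EE_x[\sigma p(X(\tau);U_{\tilde f})]\le\EE_x[\sigma u^\sigma(X(\tau))]\le\EE_x[\phi(X(\tau))]\le\phi(x)-\eps\,\EE_x[\tau].
\]
The coefficients of $\cA_i$ are bounded on $B$, so $\EE_x[\tau]$ is bounded away from $0$ for $x$ near $x^*$. Taking the supremum over $f$ and the upper limit as $x\to x^*$, we get $\sigma u^\sigma(x^*)<\phi(x^*)$, a contradiction.
\end{proof}

\subsection{The maximum principle}
\begin{Lemma}\label{lem-max}
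Let $\sigma\in\{+,-\}$, $\eps>0$ and $s_1<\log\frac14$. Let $q$ be a symmetric polynomial, and put $\psi(y,s)=Q_{s_1-s}q(y)$. If the inequality $\sigma(u^\sigma-G\psi)\le\eps$ holds on $S\times\{s_1\}$, then it holds on $\Omega:=S\times(-\infty,s_1]$.
\end{Lemma}
\begin{proof}
On $\Omega$ the functions $\psi$ and $G$ are bounded, and $(\pa_s+\cL)\psi=0$. The function $\Lambda$ of Lemma \ref{lem-barrier} is positive on $\Omega$, and its sublevel sets in $\Omega$ are compact. For $\delta>0$ let
\[
\phi=\sigma G\psi+\eps+\delta G\Lambda.
\]
It suffices to show that $\sigma u^\sigma\le\phi$ on $\Omega$, since we can then let $\delta\downarrow0$.

Suppose not, and let $E=\{\sigma u^\sigma\ge\phi\}\subset\Omega$. By \eqref{vanish}, $\sigma(u^\sigma-G\psi)<\eps$ wherever $G$ is small enough. So $G$ is bounded away from $0$ on $E$. Also $\delta G\Lambda\le1+G|\psi|$ on $E$, so $\Lambda$ is bounded there. Thus $E$ lies in a compact subset of $\Omega$, and the upper semicontinuous function $\sigma u^\sigma-\phi$ attains its positive supremum over $\Omega$ at some point $x^*$.

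By hypothesis $x^*$ has $s<s_1$, so it is a local maximum in $\cX_0$. Lemma \ref{lem-touch} gives $\cA_i\phi(x^*)\ge0$ for $1\le i\le m$. But by Lemmas \ref{lem-sum} and \ref{lem-barrier}(ii), a combination of these numbers with positive coefficients equals $\delta G\,(\pa_s+\cL)\Lambda<0$. This is a contradiction.
\end{proof}

For $s<\log\frac14$, let $h_s^\pm=(u^\pm/G)(\cdot,s)$. These functions are in $L^1(\mu)$ by Lemma \ref{lem-barrier}(i).

\begin{Corollary}\label{cor-comp}
For $s<\log\frac14$ and $t\ge t_0$, we have everywhere on $S$
\[
Q_th_s^-\le h_{s-t}^-\le h_{s-t}^+\le Q_th_s^+.
\]
\end{Corollary}
\begin{proof}
Fix $\sigma$ and $\eps>0$. On the slice $S\times\{s\}$ let $v_\eps=\max\{u^\sigma-\eps,0\}/G$, so that $\sigma(u^\sigma-Gv_\eps)\le\eps$. The function $\sigma v_\eps$ is upper semicontinuous on $S$, and it is bounded by \eqref{vanish}. So on $S$ it is the decreasing limit of a sequence of functions in $C(\overline S)$. Hence there are symmetric polynomials $q_n$ with $\sigma q_n\ge\sigma v_\eps$ on $S$ and $q_n\to v_\eps$ in $L^1(\mu)$.

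Lemma \ref{lem-max} gives $\sigma(u^\sigma-G\,Q_tq_n)\le\eps$ on $S\times\{s-t\}$. Let $n\to\infty$ and then $\eps\downarrow0$. Since $v_\eps\to h_s^\sigma$ in $L^1(\mu)$ and $Q_t:L^1(\mu)\to C(\overline S)$ is continuous, we get $\sigma(h_{s-t}^\sigma-Q_th_s^\sigma)\le0$.
\end{proof}

\section{Boundary Green's Functions}\label{sec-green}
\begin{Theorem}\label{thm-H}
In each of the three cases there is $C_*\in(0,\infty)$, depending only on $\kappa$, such that for $x\in\cX$ with $0\in[x_0,x_{m+1}]$,
\[
\PP_x[\text{both curves meet }\{|z|>L\}]=C_*\,G(x)\,L^{-\alpha}\,(1+O(\ell/L))\qquad\text{as }L/\ell\to\infty.
\]
The implicit constants depend only on $\kappa$.
\end{Theorem}
\begin{proof}
By scaling we may take $L=1$. The identity map belongs to $\Sigma(x)$, so the probability lies between $u^-(x)$ and $u^+(x)$. It is therefore enough to find $C_*\in(0,\infty)$ such that
\[
\delta(s):=\max_{\sigma=\pm}\ \sup_S|h_s^\sigma-C_*|=O(e^s)\qquad\text{as }s\to-\infty.
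\]

We first treat the averages $M^\pm(s)=\mu(h_s^\pm)$. By \eqref{sandwich}, $0<M^-\le M^+<\infty$. Integrating the inequalities of Corollary \ref{cor-comp}, we get
\[
M^-(s)\le M^-(s-t)\le M^+(s-t)\le M^+(s),\qquad t\ge t_0.
\]
So as $s\to-\infty$, $M^-(s)$ tends to $C^-:=\sup M^-$ and $M^+(s)$ tends to $C^+:=\inf M^+$. Moreover $0<C^-\le C^+<\infty$.

For $x\in\cX_0$ and $\lambda=1+4\ell$, scaling and \eqref{sandwich} give
\[
u^+(x/\lambda)\le p(x/\lambda,\,1-2\ell/\lambda)=p(x,1+2\ell)\le u^-(x).
\]
Divide by $G(x/\lambda)=\lambda^{-\alpha}G(x)$ and integrate against $\mu$. With $\lambda=1+4e^s$ we obtain
\[
C^+\le M^+(s-\log\lambda)\le\lambda^\alpha M^-(s)\le\lambda^\alpha C^-.
\]
Letting $s\to-\infty$ shows that $C^+=C^-=:C_*$. The same chain of inequalities then gives
\begin{equation}\label{mean}
|M^\pm(s)-C_*|\le Ce^s,\qquad s<\log\tfrac18.
\end{equation}

We now pass to pointwise bounds. Apply \eqref{gap} to $h_s^\pm-C_*$. Together with Corollary \ref{cor-comp} and \eqref{mean}, this yields
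\begin{equation}\label{iterate}
\delta(s-t)\le Ce^s+Ce^{-2t}\max_{\sigma=\pm}\|h_s^\sigma-C_*\|_1,\qquad s<\log\tfrac18,\quad t\ge t_0.
\end{equation}
The maximum is at most $M^+(s)+C_*$, which is bounded by \eqref{mean}. So $\delta$ is bounded on some half-line $(-\infty,s_2]$ with $s_2<\log\frac18$. The maximum is also at most $\delta(s)$. Fix $t\ge t_0$ so large that $Ce^{-t}\le\frac12$ for the constant $C$ in \eqref{iterate}. Then $\omega(s)=e^{-s}\delta(s)$ satisfies
\[
\omega(s-t)\le Ce^t+\tfrac12\omega(s),\qquad s\le s_2.
\]
Since $\omega$ is bounded on $[s_2-t,s_2]$, it is bounded on $(-\infty,s_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Adding a real constant to $f$ changes neither $G$ nor $b:=|(J\circ f)'(z_0)|$. So we may assume that $0$ lies in the convex hull of the finite images of the endpoints. As $\pa D$ is analytic near $z_0$, the map $J\circ f$ extends conformally to a neighborhood of $z_0$. Thus $b>0$ and $|f(z)|=(1+O(|z-z_0|))/(b|z-z_0|)$. It follows that there is $A<\infty$, depending on $f$, such that for small $r$,
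\[
\Big\{w\in\HH:|w|>\frac{1+Ar}{br}\Big\}\subset f\big(D\cap\{|z-z_0|<r\}\big)\subset\Big\{w\in\HH:|w|>\frac{1-Ar}{br}\Big\}.
\]
The pair $(f(\eta_1),f(\eta_2))$ is a $2$-SLE$_\kappa$ in $\HH$. Applying Theorem \ref{thm-H} with $L=(1\pm Ar)/(br)$, after a reflection in Case (B) if necessary, we find that
\[
\PP[\dist(z_0,\eta_1)<r,\ \dist(z_0,\eta_2)<r]=C_*\,G\,(br)^\alpha\,(1+O(r)).
\]
This is the assertion, with $C_j=C_*$.
\end{proof}

\end{document}
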